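\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\def\F{{\cal F}}
\def\G{{\cal G}}
\def\H{{\cal H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Matchings vs hitting sets among half-spaces:\\
small constants and sparse Delaunay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a family of nonempty subsets of a finite set $P\subset\R^3$, each cut off by a half-space, and suppose that at most $\nu$ of them are pairwise disjoint. We show that $56\nu$ points of $P$ hit all of $\F$. For points in convex position, and hence for discs in the plane, $28\nu$ points suffice. The proof yields $\epsilon$-nets of size $4.95/\epsilon$ for discs, where the previous bound was $13.4/\epsilon$. We also show that a bound linear in $\nu$ needs no geometry: it holds whenever the Delaunay graphs of all subfamilies of $\F$ have linearly many edges. This removes the logarithmic factor from a theorem of Keller and Smorodinsky.
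\end{abstract}

\section{Introduction}

All hyper-graphs in this paper are finite and have no empty edge. For a hyper-graph $\H$, let $\tau(\H)$ be the least number of vertices that hit every edge, and let $\nu(\H)$ be the largest number of pairwise disjoint edges. A \emph{fractional hitting set} assigns weights $y_p\geq0$ to the vertices so that every edge has weight at least $1$. A \emph{fractional matching} assigns weights $x_e\geq0$ to the edges so that the edges through any vertex weigh at most $1$ in total. By linear programming duality the two optimal total weights have a common value $\tau^*(\H)$, and
$$\nu(\H)\leq\tau^*(\H)\leq\tau(\H).$$

For a finite set $P$ and a family $\F$ of regions, $\H(P,\F)$ denotes the hyper-graph on $P$ whose edges are the nonempty sets $P\cap F$ with $F\in\F$. A hyper-graph has \emph{affine sign-rank} at most $d$ if it arises in this way from points and half-spaces in $\R^d$.

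Moran and Pinchasi \cite{MP15} proved that $\tau=O(\nu)$ for affine sign-rank $3$, and that $\tau$ is not bounded by any function of $\nu$ for affine sign-rank $4$. They also gave a new proof of the linear bound for pseudo-discs, which is due to Chan and Har-Peled \cite{CH12}. They find an edge whose neighbors contain no $157$ pairwise disjoint edges, and then apply the method of Alon and Kleitman \cite{AK92}. The resulting constant is large and is not computed.

One does better by bounding $\tau/\tau^*$ and $\tau^*/\nu$ separately. The first ratio is governed by $\epsilon$-nets \cite{MSW90,PR08}, and for discs the best bound on it is $13.4$, due to Bus, Garg, Mustafa and Ray \cite{BGMR16}. For the second, Clarkson--Shor sampling \cite{CS89} gives $6\ee$ (compare \cite{CH12,MP13}). Together these give $\tau\leq219\nu$ for discs. We know of no smaller constant in the literature, and of no explicit one for half-spaces in $\R^3$. In a more abstract direction, Keller and Smorodinsky \cite{KS25} proved that sparsity of Delaunay graphs implies $\tau=O(\nu\log\nu)$. It implies $\tau=O(\nu)$, they showed, if one assumes in addition that $\epsilon$-nets of linear size exist.

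We lower $219$ to $28$, obtain the constant $56$ for affine sign-rank $3$, and show that the additional assumption of Keller and Smorodinsky is unnecessary.

\section{Our results}

\subsection{The case of points in convex position and discs}

We say that $P\subset\R^3$ is in \emph{convex position} if it lies on the boundary of a convex body. Lifting the plane to a paraboloid turns points and discs into points in convex position and half-spaces.

\begin{theorem}\label{theorem:convex}
Let $P\subset\R^3$ be a finite set in convex position, let $\F$ be a family of half-spaces, and let $\H=\H(P,\F)$. Then
$$\tau(\H)\leq4.95\,\tau^*(\H)\qquad\mbox{and}\qquad\tau^*(\H)\leq5.65\,\nu(\H).$$
In particular $\tau(\H)\leq28\,\nu(\H)$. The same holds for points and discs in $\R^2$.
\end{theorem}

Both inequalities come from an exact count of the vertices of certain Voronoi diagrams on the sphere. For the first inequality the sites are the points, and for the second they are the half-spaces. We prove Theorem~\ref{theorem:convex} in Section~\ref{sec:convex}.

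\subsection{The case of affine sign-rank $3$}

\begin{theorem}\label{theorem:main}
Let $P$ be any finite set in $\R^3$, let $\F$ be a family of half-spaces, and let $\H=\H(P,\F)$. Then $\tau(\H)\leq56\,\nu(\H)$.
\end{theorem}

We deduce Theorem~\ref{theorem:main} from Theorem~\ref{theorem:convex} in Section~\ref{sec:general}.

\subsection{The case of sparse Delaunay graphs}

Let $\G$ be a set of edges of $\H$. The \emph{Delaunay graph} of $\G$ has vertex set $\G$. Two members are adjacent if some vertex of $\H$ lies in both of them and in no other member of $\G$. We call $\H$ \emph{$c$-sparse} if for every $\G$ this graph has at most $c|\G|$ edges. This is the hypothesis of \cite{KS25}. It holds with $c=3$ for pseudo-discs and, more generally, for non-piercing regions \cite{RR20}.

\begin{theorem}\label{theorem:sparse}
Let $c\geq1$ and let $\H$ be a $c$-sparse hyper-graph. Then
$$\tau(\H)\leq10^4c^2\,\tau^*(\H)\qquad\mbox{and}\qquad\tau^*(\H)\leq9c\,\nu(\H).$$
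In particular $\tau(\H)=O(c^3\nu(\H))$. Each of the two displayed inequalities is best possible up to an absolute constant factor.
\end{theorem}

The first inequality is the new one. The second is a standard sampling argument, as in \cite{CH12,KS25}. We prove Theorem~\ref{theorem:sparse} in Section~\ref{sec:sparse}.

\subsection{Connection to $\epsilon$-nets}

An $\epsilon$-net is a set of vertices that hits all edges of size at least $\epsilon|P|$. The constant weight $1/(\epsilon|P|)$ is a fractional hitting set for these edges, so a bound on $\tau/\tau^*$ is also a bound for nets.

\begin{corollary}\label{cor:nets}
There are $\epsilon$-nets of size at most $4.95/\epsilon$ for discs in $\R^2$, at most $15/\epsilon+1$ for half-spaces in $\R^3$, and at most $10^4c^2/\epsilon$ for $c$-sparse hyper-graphs.
\end{corollary}

The first and third bounds follow at once from Theorems~\ref{theorem:convex} and~\ref{theorem:sparse}. The second is proved in Section~\ref{sec:general}.

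\subsection{What remains open}

We do not determine the optimal constants in Theorems~\ref{theorem:convex} and~\ref{theorem:main}. The ratio $\tau/\nu$ can be $4$, since there are pairwise intersecting discs that no three points pierce (see \cite{HKM21}). Our proof of Theorem~\ref{theorem:convex} does not cover general pseudo-discs. For $c$-sparse hyper-graphs we show only that the largest value of $\tau/\nu$ has order between $c^2$ and $c^3$.

\section{The case of points in convex position and discs}\label{sec:convex}

\subsection{Star systems}

A \emph{star system} consists of $n\geq3$ \emph{sites}, where each site $a$ has a continuous function $\varphi_a:\Sp\to\R$ and a \emph{center} $o_a\in\Sp$. A \emph{meridian} of $a$ is a half great circle directed from $-o_a$ to $o_a$. We say that $a$ is \emph{above} $b$ at $u$ if $\varphi_a(u)>\varphi_b(u)$. We require the following.
\begin{itemize}
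\item[(S1)] For $a\neq b$, the site $a$ is above $b$ at $o_a$ and below $b$ at $-o_a$. If $\varphi_a(u)\geq\varphi_b(u)$, then $a$ is above $b$ at all later points of the meridian of $a$ through $u$.
\item[(S2)] No four of the functions agree at a point, and any three agree at only finitely many points.
\end{itemize}
This is a spherical, star-shaped form of Klein's abstract Voronoi diagrams \cite{K89}.

A \emph{top set} is a set of the form $\{a:\varphi_a(u)>s\}$. The \emph{bisector} $J_{ab}$ is the set where $\varphi_a=\varphi_b$. A \emph{triple point} is a point together with three sites whose functions agree there. The \emph{level} of a triple point, or of a point of a bisector, is the number of sites above the tied ones.

For a set $R$ of at least three sites, the \emph{region} of $a\in R$ is the set where $a$ is above all other sites of $R$. Let $\Gamma(R)$ be the set where $\max_{a\in R}\varphi_a$ is attained at least twice. The counting argument in the next lemma is classical \cite{L82,CS89}; see \cite{BCK15} for abstract diagrams.

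\begin{lemma}\label{lemma:count}
\begin{itemize}
\item[(a)] Each $J_{ab}$ is a Jordan curve. Each region contains the center of its site and is bounded by a Jordan curve. The set $\Gamma(R)$ is a cubic graph with $2|R|-4$ vertices, whose faces are the regions.
\item[(b)] For every third site $g$, the function $\varphi_g-\varphi_a$ changes sign along $J_{ab}$ at each of its zeros.
\item[(c)] For $0\leq j\leq n-3$ there are exactly $v_j=2(j+1)(n-j-2)$ triple points of level $j$.
\end{itemize}
\end{lemma}

\begin{proof}
By (S1), $J_{ab}$ meets every meridian of $a$ exactly once and avoids $\pm o_a$. It is compact, so in polar coordinates about $o_a$ it is the graph of a continuous function $r_{ab}(\theta)\in(0,\pi)$. The region of $a$ is the open disc $\{r<\min_{b\in R\setminus\{a\}}r_{ab}(\theta)\}$. Its closure is the set where $\varphi_a$ is maximal in $R$. Thus $\Gamma(R)$ is the union of the boundary curves of the regions.

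Near a point where exactly two sites of $R$ are maximal, $\Gamma(R)$ coincides with their bisector. At a point where three sites $a,b,g$ are maximal, each of their boundary curves has two branches, and each branch is shared by exactly two curves. Hence there are three branches, of types $ab$, $bg$ and $ga$. So $\Gamma(R)$ is a cubic graph. Its faces are discs, so it is connected, and it is not a single circle since $|R|\geq3$. Euler's formula gives (a). For $R=\{a,b,g\}$, exactly one of the two branches of $J_{ab}$ at a triple point belongs to $\Gamma(R)$. This gives (b).

A triple point is a vertex of $\Gamma(R)$ exactly when $R$ contains its three sites and none of the sites above them. Summing (a) over all $R$ of size $r$ gives
$$\sum_jv_j\binom{n-3-j}{r-3}=(2r-4)\binom nr\qquad(3\leq r\leq n).$$
This triangular system has a unique solution. The stated values solve it, since $(n-j-2)\binom{n-3-j}{r-3}=(r-2)\binom{n-2-j}{r-2}$ and $\sum_j(j+1)\binom{n-2-j}{r-2}=\binom nr$.
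\end{proof}

The next lemma extends a double count known for circles through pairs of points \cite{EHSS89,RV09}. A new feature here is that a bisector may stay at a low level along its entire length.

\begin{lemma}\label{lemma:pairs}
Let $2\leq k\leq n$. At most $3kn-2k^2$ pairs of sites are contained in top sets of size at most $k$.
\end{lemma}

\begin{proof}
The case $k=n$ is trivial, so let $k<n$. Suppose that $a$ and $b$ lie in such a top set, defined at $u$, with $\varphi_a(u)\leq\varphi_b(u)$. Move along a meridian of $a$ from $u$ until reaching $J_{ab}$. By (S1), the sites outside the top set stay below $a$. Hence $J_{ab}$ has a point of level at most $k-2$.

By Lemma~\ref{lemma:count}(b), the level along $J_{ab}$ changes only at triple points. There it changes by exactly one, and the triple point has the smaller of the two levels. So if $J_{ab}$ also has a point of level greater than $k-2$, it contains two triple points of level exactly $k-2$. A triple point serves three pairs. Therefore there are at most $\frac32v_{k-2}=3(k-1)(n-k)$ pairs of this kind.

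Call $\{a,b\}$ \emph{exceptional} if all of $J_{ab}$ has level at most $k-2$. Let $u$ be a point where all $n$ functions are distinct; such points are dense. Say $a$ is above $b$ at $u$. Then a meridian of $a$ meets $J_{ab}$ at a point $w$ before $u$. By (S1), every site above $a$ at $u$ is above $a$ at $w$. Hence the $k-1$ highest sites at $u$ meet every exceptional pair. Now let $a$ be any site and take $u$ near $-o_a$, where $a$ is lowest. We see that $a$ belongs to at most $k-1$ exceptional pairs. So there are at most $(k-1)^2$ exceptional pairs, and
$$3(k-1)(n-k)+(k-1)^2\leq3kn-2k^2.\qedhere$$
\end{proof}

We construct nets by sampling and then refining, as in \cite{CF90,BGMR16}. Our refinement inserts the remaining sites in random order, and we compute its cost by an Euler characteristic.

\begin{lemma}\label{lemma:net}
Fix $W>1$. If $k$ is large enough, then every star system with $n=Wk$ sites has a set of at most $4.95W$ sites that meets all top sets of size at least $k$.
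\end{lemma}

\begin{proof}
For $|R|\geq3$, let $A_R(u)$ be the set of sites that are above all of $R$ at $u$. For $q\notin R$ put
$$U(R,q)=\{u\in\Gamma(R):\ q\in A_R(u),\ |A_R(u)|\geq k\},$$
and let $\rho(R,q)$ be the number of components of this set.

\begin{claim}\label{claim:one}
If a top set of size at least $k$ contains $q$ and misses $R$, then $\rho(R,q)\geq1$.
\end{claim}

The top set is contained in $A_R(u)$ for some $u$. If $u\in\Gamma(R)$ we are done. Otherwise $u$ lies in the region of some $a\in R$, and $u\neq o_a$. Move backwards along the meridian of $a$ to the boundary of this region. By (S1) the sites of the top set stay above $a$, so we reach a point of $U(R,q)$. This proves the claim.

\medskip
A \emph{flag} is a triple point of level $k-1$ in which two of the three sites are marked. Its \emph{blockers} are the third site and the $k-1$ sites above. A flag is \emph{alive} for $R$ if $R$ contains both marked sites and no blocker. Let $f(R,q)$ be the number of flags that are alive for $R$ and have $q$ as a blocker. Let $h(R)$ be the number of vertices of $\Gamma(R)$ of level at least $k$.

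\begin{claim}\label{claim:two}
$2\rho(R,q)=f(R,q)+h(R\cup\{q\})-h(R)$.
\end{claim}

The set $U=U(R,q)$ is open in $\Gamma(R)$, and it lies in the region of $q$ with respect to $R\cup\{q\}$. The complement of that region is connected and contains the centers of all sites of $R$. On the other hand, a cycle of $\Gamma(R)$ has faces, and hence such centers, on both sides. So $U$ contains no cycle. Its components are therefore trees with open ends and with vertices of degree $3$. Consequently $2\rho(R,q)$ is the number of ends of $U$ minus the number of vertices in $U$.

The vertices in $U$ are the vertices of level at least $k$ that disappear when $q$ is inserted. To find the ends, note that $A_R$ is locally constant on $\Gamma(R)$ except at triple points $a,b,g$ with $a,b\in R$ and $g\notin R$. This uses (S2). At such a point $A_R$ gains $g$ on exactly one side, by Lemma~\ref{lemma:count}(b). The point gives an end of $U$, and then only one, in exactly two cases:
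\begin{itemize}
\item its level is $k-1$, and $q$ is either $g$ or a site above;
\item its level is at least $k$, and $q=g$.
\end{itemize}
The first case is counted by $f(R,q)$. The second gives the vertices of level at least $k$ that appear when $q$ is inserted. This proves the claim.

\medskip
Give the sites independent exponential arrival times of mean $k$. Let $Z$ be the number of sites that arrive by time $3$, and let $R_0$ consist of the first $\max(Z,3)$ sites. Let $N$ consist of $R_0$ and of every later site $q$ with $\rho(R,q)\geq1$, where $R$ is the set of sites that arrive before $q$. By Claim~\ref{claim:one}, $N$ contains the first site to arrive from every top set of size at least $k$.

Let $X$ count the flags whose first blocker arrives after time $3$ and after both marked sites. Let $Y$ count the triple points of level at least $k$ whose three sites arrive by time $3$, while all sites above arrive later. Then $h(R_0)\geq Y$, and $h$ vanishes on the set of all sites. A flag is counted by $f$ at most once during the process. Summing Claim~\ref{claim:two} over the insertions gives
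$$|N|\leq\max(Z,3)+\tfrac12(X-Y).$$

There are $3v_{k-1}\leq6k^2(W-1)$ flags. The first blocker of a flag arrives at an exponential time of mean $1$. Hence
$$\E X\leq6k^2(W-1)\int_3^\infty(t/k)^2\ee^{-t}\,dt=102\,\ee^{-3}(W-1).$$
By Lemma~\ref{lemma:count}(c), as $k\to\infty$,
$$\E Y=\sum_{j=k}^{n-3}v_j(1-\ee^{-3/k})^3\ee^{-3j/k}\longrightarrow54\int_1^Ws(W-s)\ee^{-3s}\,ds.$$
The integrand is negative for $s>W$, so this limit is at least
$$54\int_1^\infty s(W-s)\ee^{-3s}\,ds=\ee^{-3}(24W-34).$$
Finally, $\E Z\leq3W$, and $Z$ tends in distribution to a Poisson variable of mean $3W>3$. Thus $\limsup\E\max(3-Z,0)\leq(3+6+\frac92)\ee^{-3}$. Altogether,
$$\limsup_{k\to\infty}\E|N|\leq(3+39\ee^{-3})W-20.5\,\ee^{-3}<4.95W.$$
The estimates depend only on $k$ and $W$, and the lemma follows.
\end{proof}

\subsection{Half-spaces as sites}

Let $K\subset\R^3$ be a smooth, strictly convex, semialgebraic body. Let $z(u)$ be the point of $\partial K$ with outer normal $u$. Consider $n\geq3$ half-spaces $\{\ell_a>0\}$, where $\ell_a(z)=\ip{o_a}{z}-t_a$ and $o_a\in\Sp$. Call them \emph{non-nested} if $K$ meets $\{\ell_a>0>\ell_b\}$ for all $a\neq b$. Each bounding plane then meets the interior of $K$. Define
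$$\varphi_a(u)=\max_{K\cap\{\ell_a\geq0\}}\ip uz-\max_{K\cap\{\ell_a\leq0\}}\ip uz.$$
This plays the role of the signed distance in the additively weighted Voronoi diagram of discs. By strict convexity,
\begin{equation}\label{eq:sign}
\varphi_a(u)>0\quad\Longleftrightarrow\quad\ell_a(z(u))>0.
\end{equation}

\begin{lemma}\label{lemma:caps}
If the half-spaces are non-nested, then after an arbitrarily small change of the numbers $t_a$ the functions $\varphi_a$ form a star system with centers $o_a$.
\end{lemma}

\begin{proof}
Let $t=(t_a)$ range over a small open box in which the half-spaces remain non-nested. Let $D_a=K\cap\{\ell_a=0\}$.

We begin with (S2). We have $\varphi_a(u)=\pm(\max_K\ip uz-\max_{D_a}\ip uz)$, with the sign of $\ell_a(z(u))$. The maximum over $D_a$ is a concave function of $t_a$, and it is largest only when the plane passes through $z(u)$. So $\varphi_a(u)$ is strictly decreasing in $t_a$. Consider the semialgebraic set of pairs $(u,t)$ at which $j$ given functions agree. On this set, $j-1$ of the coordinates of $t$ are determined by $u$ and the others. Its dimension is therefore at most $n+3-j$. For generic $t$ its fiber is empty if $j=4$ and finite if $j=3$. For generic $t$ the planes are also distinct, and no two of them meet in a line tangent to $K$. Fix such a $t$.

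For (S1), fix $a\neq b$. Let $K_{++},K_{+-},K_{-+},K_{--}$ be the four closed parts of $K$ given by the signs of $\ell_a$ and $\ell_b$, in this order. Let $m_{++},\dots,m_{--}$ be the maxima of $\ip uz$ over them, with the value $-\infty$ for an empty part. We first show that
\begin{equation}\label{eq:compare}
\varphi_a(u)-\varphi_b(u)\quad\mbox{has the same sign as}\quad m_{+-}(u)-m_{-+}(u).
\end{equation}
By definition, $\varphi_a-\varphi_b$ equals
$$[\max(m_{+-},m_{++})-\max(m_{-+},m_{++})]+[\max(m_{+-},m_{--})-\max(m_{-+},m_{--})].$$
By symmetry it suffices to rule out $m_{++},m_{--}\geq m_{+-}>m_{-+}$. In that case the convex set $C=\{z\in K:\ip uz\geq m_{+-}\}$ meets $K_{++}$ and $K_{--}$ and misses $K_{-+}$. If $C$ is not a single point, then it is the closure of its interior. That interior misses both $K_{+-}$ and $K_{-+}$, so $C$ lies within $K_{++}$ or within $K_{--}$. In every case $C$ contains a point of $K_{++}\cap K_{--}\subset K_{-+}$, a contradiction. This proves (\ref{eq:compare}).

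The conditions at $\pm o_a$ follow from (\ref{eq:compare}) and non-nestedness. Now let $u\neq\pm o_a$ satisfy $m_{+-}(u)\geq m_{-+}(u)$, and let $v=u+\lambda o_a$ with $\lambda>0$. Let $\alpha$ maximize $\ip uz$ on $K_{+-}$, and let $\beta$ maximize $\ip vz$ on $K_{-+}$. Then
\begin{align*}
m_{+-}(v)-\lambda t_a&\geq\ip u\alpha+\lambda\ell_a(\alpha)\geq m_{+-}(u)\geq m_{-+}(u)\\
&\geq\ip u\beta+\lambda\ell_a(\beta)=m_{-+}(v)-\lambda t_a.
\end{align*}
We must exclude equality throughout. If it holds, then $\alpha,\beta\in D_a$, and each of them maximizes both $\ip uz$ and $\ip vz$ on $K_{+-}\cup K_{-+}\supset D_a\cup D_b$. Since $D_a$ is strictly convex and $u$ is not normal to it, $\alpha=\beta\in\partial K$. This point lies in $K_{+-}\cap K_{-+}$, and so on both planes.

Let $w$ be the normal of $K$ at $\alpha$. The common line of the two planes is not tangent to $K$, so $w,o_a,o_b$ are linearly independent. Maximality on $D_a$ and on $D_b$ puts both $u$ and $v$ in $\mathrm{span}(w,o_a)\cap\mathrm{span}(w,o_b)=\R w$. This is impossible, because $u$ and $v$ are independent.
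\end{proof}

\subsection{Proof of Theorem~\ref{theorem:convex}}

Keep one half-space for each edge. We may assume that these half-spaces are open and that no point of $P$ is on their boundaries. Small perturbations then do not change $\H$. Every convex body can be approximated by smooth, strictly convex, semialgebraic ones, so we may assume that $P\subset\partial K$ with $K$ as above. Put $W=\tau^*(\H)$. If $W\leq1$ then $\tau=\nu=W$, so assume $W>1$.

\medskip\noindent\emph{The first inequality.}
Let $y$ be a rational optimal fractional hitting set, and let $k$ be a large common denominator. Replace each $p\in P$ by $ky_p$ points of $\partial K$ very close to $p$, so that no four of the $Wk$ new points are coplanar. For a new point $a$, put $\varphi_a(u)=\ip ua$ and let $o_a$ be the outer normal of $K$ at $a$. Since $\ip{o_a}{a-b}>0$ for $b\neq a$, this is a star system. Each of our half-spaces cuts off a top set of size at least $k$. Apply Lemma~\ref{lemma:net} and replace the chosen points by their originals. This gives $\tau(\H)\leq4.95W$.

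\medskip\noindent\emph{The second inequality.}
Let $x$ be a rational optimal fractional matching, and let $k\geq3$ be a common denominator. By moving weight to smaller edges, we may assume that $x$ is supported on inclusion-minimal edges. As $W>1$, none of these is all of $P$, so their bounding planes meet the interior of $K$.

Replace each edge $e$ by $kx_e$ half-spaces with trace $e$ on $P$, whose planes are distinct and pass through a common interior point of $K$. Two copies of the same edge are non-nested by construction. Copies of different edges are non-nested because neither edge contains the other. By Lemma~\ref{lemma:caps} we obtain a star system with $n=Wk$ sites.

Let $G$ be the graph in which two sites are adjacent if their half-spaces share a point of $P$. By (\ref{eq:sign}), the half-spaces containing a given point of $P$ form a top set, and there are at most $k$ of them. Lemma~\ref{lemma:pairs}, applied to subsystems, shows that any $m\geq k$ vertices of $G$ span at most $3km-2k^2$ edges.

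Repeatedly choose a vertex of minimum degree in what remains of $G$, and delete it together with its neighbors. The chosen vertices give pairwise disjoint edges of $\H$, so there are at most $\nu=\nu(\H)$ steps. Suppose that a step deletes $m=dk$ vertices. Each of them has degree at least $m-1$. If $d\geq1$, the number of edges deleted is therefore at least
$$m(m-1)-(3km-2k^2)=k^2(d^2-3d+2)-m\geq k^2(8d-28.25)-m,$$
because $(d-5.5)^2\geq0$. The last expression is negative for $d<1$, so it is a lower bound in that case too. The graph $G$ has at most $3k^2W$ edges. Summing over the steps and dividing by $k^2$ gives
$$3W\geq8W-28.25\,\nu-W/k.$$
Letting $k\to\infty$ yields $W\leq5.65\,\nu$. Finally, $4.95\cdot5.65<28$.\qed

\medskip\noindent{\bf Remark.}
The coefficient $3$ in Lemma~\ref{lemma:pairs} is optimal. Take a large square piece of a fine lattice in the plane $\xi_1+\xi_2+\xi_3=0$, and the translates of a triangle $T=\{\xi_i\leq t_i,\ i=1,2,3\}$. For large $M$, the map $\xi\mapsto(M^{\xi_1},M^{\xi_2},M^{\xi_3})$ puts the points in convex position and turns the sets cut off by translates of $T$ into top sets. The area of $T-T$ is six times that of $T$. So top sets of size at most $k$ can cover $(3-o(1))kn$ pairs.

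\section{The case of half-spaces in $\R^3$}\label{sec:general}

Keep one open half-space for each edge, and perturb $P$ into general position. The case $|P|\leq3$ is trivial, so let $Q=\mathrm{conv}(P)$ be a simplicial polytope. Moving points to the boundary of $Q$ is a familiar step in the study of $\epsilon$-nets (see \cite{MSW90}). Here we need only the $1$-skeleton of $Q$.

\begin{lemma}\label{lemma:skeleton}
If two half-spaces share a point of $Q$, then they share a point on an edge of $Q$.
\end{lemma}

\begin{proof}
Let $z\in Q$ satisfy $\ell_1(z)>0$ and $\ell_2(z)>0$. The points of $Q$ at which $\ell_1-\ell_2$ has the same value as at $z$ form a plane section of $Q$, or all of $Q$. The function $\ell_1$ attains its maximum on this set at a vertex $z'$, which lies on an edge of $Q$. Then $\ell_2(z')-\ell_2(z)=\ell_1(z')-\ell_1(z)\geq0$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{theorem:main}.}
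For every two intersecting edges of $\H$, choose a common point of their half-spaces as in Lemma~\ref{lemma:skeleton}. Let $P'$ consist of these points and the vertices of $Q$, and put $\H'=\H(P',\F)$. The set $P'$ is in convex position, and it meets each of our half-spaces.

Half-spaces that are disjoint on $P'$ are disjoint on $P$, so $\nu(\H')\leq\nu(\H)$. A half-space that contains a point of an edge of $Q$ contains one of its two endpoints, so $\tau(\H)\leq2\tau(\H')$. By Theorem~\ref{theorem:convex},
$$\tau(\H)\leq2\tau(\H')\leq56\,\nu(\H')\leq56\,\nu(\H).\eqno{\Box}$$

\medskip\noindent{\bf Proof of Corollary~\ref{cor:nets} for half-spaces.}
We show that $\tau\leq15\tau^*+1$. Put a vertex $O$ of $Q$ in the hitting set, and discard the half-spaces that contain it. For $p\in P\setminus\{O\}$, let $p'$ be the point where the ray from $O$ through $p$ leaves $Q$. A remaining half-space that contains $p$ also contains $p'$. Move the weights of an optimal fractional hitting set from the points $p$ to the points $p'$. By Theorem~\ref{theorem:convex}, at most $5\tau^*$ of the points $p'$ hit all remaining half-spaces. Replace each of them by the three vertices of a facet containing it.\qed

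\section{The case of sparse Delaunay graphs}\label{sec:sparse}

Consider a list of $m$ edges of a $c$-sparse hyper-graph, with repetitions allowed. Call two entries a \emph{private pair} if some vertex lies in both and in no other entry. An entry that is repeated is in at most one private pair, namely with its copy. The other private pairs are edges of the Delaunay graph of the unrepeated entries. Hence there are at most $cm$ private pairs.

We build a hitting set by repeatedly halving the fractional matching number, a scheme also used by Rao, Eom and Kim \cite{REK26} for rectangles. The halving step below is a leave-two-out argument. We form several lists of edges, and every sampled vertex is avoided by all lists except two. Those two are chosen independently of it, so it has a good chance of producing a private pair.

\begin{lemma}\label{lemma:half}
Let $\H$ be $c$-sparse, with $c\geq1$ and $W=\tau^*(\H)\geq1$. There is a set $S$ of at most $(66c)^2W$ vertices such that the edges missed by $S$ have no fractional matching of weight $W/2$.
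\end{lemma}

\begin{proof}
Suppose not. For every set $S$ of at most $(66c)^2W$ vertices, fix a fractional matching $x^S$ of weight exactly $W/2$ on the edges missed by $S$. Let $y$ be an optimal fractional hitting set of $\H$, and put $r=\lfloor64c\rfloor+3$.

For each pair $\{i,j\}\subset\{1,\dots,r\}$, independently, let $S_{ij}$ consist of $\lceil W\rceil$ independent vertices drawn from the distribution $y/W$. Let $S^i$ be the union of the samples whose index pair does not contain $i$. Then
$$|S^i|\leq\binom{r-1}2\cdot2W\leq(66c)^2W,$$
so we may put $x^i=x^{S^i}$. Given all the samples, form lists $L_1,\dots,L_r$ by placing each edge $e$ in $L_i$ with probability $x^i_e/2$, independently. Their concatenation has expected length $rW/4$.

Fix $i<j$ and two edges $e,f$, possibly equal. Condition on the samples, and suppose that $S_{ij}$ contains a vertex $p\in e\cap f$. No list other than $L_i$ and $L_j$ has an entry containing $p$. Since $x^i$ is a fractional matching, with probability at least $\frac12$ no edge other than $e$ that contains $p$ enters $L_i$. The same holds for $f$ and $L_j$. So with probability at least $x^i_ex^j_f/16$ we have $e\in L_i$ and $f\in L_j$, and these entries are a private pair in the concatenation.

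Neither $x^i$ nor $x^j$ depends on $S_{ij}$. Given all the other samples, $S_{ij}$ meets $e\cap f$ with probability at least
$$1-\exp(-y(e\cap f))\geq\tfrac12\min\{1,y(e\cap f)\}\geq\frac{y(e\cap f)}{2\,y(e)\,y(f)}.$$
The last step uses $y(e),y(f)\geq1$. Define $g_i(p)=\sum_{e\ni p}x^i_e/y(e)$. Summing over $e,f$ and $i<j$, we find that the expected number of private pairs is at least
$$\frac1{32}\,\E\sum_{i<j}\sum_py_p\,g_i(p)g_j(p).$$

For every outcome we have $0\leq g_i\leq1$ and $\sum_py_pg_i(p)=W/2$. Since $\sum_py_p=W$, the Cauchy--Schwarz inequality gives
$$2\sum_{i<j}\sum_py_pg_i(p)g_j(p)=\sum_py_p\Big(\sum_ig_i(p)\Big)^2-\sum_i\sum_py_pg_i(p)^2\geq\frac{r^2W}4-\frac{rW}2.$$
Thus the expected number of private pairs is at least $r(r-2)W/256$. By sparsity it is at most $crW/4$. Hence $r-2\leq64c$, contrary to the choice of $r$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{theorem:sparse}.}
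Apply Lemma~\ref{lemma:half}, delete the edges that are hit, and repeat. The remaining hyper-graph is always $c$-sparse, and $\tau^*$ is at least halved in each round. Once $\tau^*<1$, no edge remains. We have used at most $2(66c)^2\tau^*(\H)<10^4c^2\tau^*(\H)$ vertices.

For the second inequality, let $x$ be an optimal fractional matching, of weight $W$. Select each edge $e$ independently with probability $x_e/2$. Two distinct intersecting edges $e,f$ form a private pair with probability at least $x_ex_f/8$. So the sum of $x_ex_f$ over all such unordered pairs is at most $4cW$. Let $d(e)$ be the total weight of the edges that meet $e$, including $e$ itself. Since $x_e\leq1$, we get
$$\sum_ex_ed(e)\leq8cW+W\leq9cW.$$
Give the edges in the support of $x$ independent exponential clocks of rates $x_e$. The edges that ring before all other edges meeting them form a matching. By Cauchy--Schwarz, its expected size is $\sum_ex_e/d(e)\geq W/(9c)$.

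It remains to show sharpness, and we may take $c$ to be an integer. First take all subsets of size $c^2+1$ of a set of $2c^2$ vertices. Here $\nu=1$, $\tau^*<2$ and $\tau=c^2$. Different edges of a Delaunay graph require different vertices of the hyper-graph. So a Delaunay graph on $m$ members has at most $\min(2c^2,m^2/2)\leq cm$ edges, and the hyper-graph is $c$-sparse. Thus both $\tau/\tau^*$ and $\tau/\nu$ can have order $c^2$.

Next take the example that Moran and Pinchasi \cite{MP15} realize in $\R^4$. Its vertices are the edges of the complete graph $K_{2c+1}$, and its edges are the $2c+1$ stars. A Delaunay graph on $m\leq2c+1$ stars has $\binom m2\leq cm$ edges. Here $\nu=1$ and $\tau^*=c+\frac12$.\qed

\end{document}
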